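\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\dm}[3]{\ensuremath{\text{OR}_{#1}\circ\text{AND}_{#2}\circ\text{OR}_{#3}}}
\newcommand{\B}{\{0,1\}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}{Open Problem}[section]

\begin{document}
\title{Circuit Depth Reduction with a Single Branching Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golovnev, Kulikov, and Williams proved that a circuit with $s$ binary gates, of any depth, is an OR of $2^{\lceil s/3.9\rceil}$ $16$-CNFs. Their proof follows a longest path through the circuit and uses five cases to find a gate to branch on. We give a shorter proof in which one rule names this gate in advance. Either the graph of the circuit alone shows that fixing the gate deletes four gates, or we are in one five-gate configuration, where a value with $k$ preimages deletes $6-k$ gates. The proof is self-contained, and it lowers the width of the CNFs from $16$ to $12$.
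\end{abstract}

\section{Introduction}

A Boolean circuit of size $s$ is a list of $s$ binary operations, each applied to input bits or to earlier results. Almost all functions of $n$ bits need size $\Omega(2^n/n)$~\cite{Sha49}, but for explicit functions the record stayed close to $3n$ for decades~\cite{FGHK16,LY22}. (Stronger bounds have been announced recently; see the introduction of~\cite{CGKK26}.) One way to study a model with so little structure is to simulate it in a more structured one. Two such models are relevant here.

\paragraph{Depth-3 Circuits.}
The circuits in question are ORs of $k$-CNFs, and for constant $k$ their main cost is the number of CNFs. Parity needs $\Omega(2^{n/k})$ of them~\cite{PPZ97}. For $k=2$ there are explicit functions that need $2^{n-o(n)}$~\cite{PSZ00}.

\paragraph{Local Decision Trees.}
A $k$-local decision tree may query any function of $k$ input bits. The inputs that reach a given leaf are described by a $k$-CNF, so such a tree is a special OR of $k$-CNFs. Golovnev and Gurumukhani~\cite{GG26} observed that the known reductions to depth~3 already produce trees of this kind.

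\subsection{Known Depth Reductions}

Valiant~\cite{V77} showed that a circuit of size $O(n)$ and depth $O(\log n)$ is an OR of $2^{O(n/\log\log n)}$ CNFs of width $n^{\varepsilon}$. Golovnev, Kulikov, and Williams~\cite[Theorem~1.1]{GKW21} gave a reduction with no assumption on the depth: size $s$ yields $2^{\lceil s/2\rceil}$ CNFs of width $2$, and also $2^{\lceil s/3.9\rceil}$ CNFs of width $16$ with $2^{14}s$ clauses each.

The second bound is the hard one. Its proof starts at a gate farthest from the output and follows a longest path. It distinguishes five cases by the out-degrees and operations met on the way, and the gate to branch on depends on the case. We know of no other proof; the version for decision trees in~\cite{GG26} is read off from this one.

\subsection{Our Results: A Single Branching Rule}

We prove the theorem of~\cite{GKW21} in the following form.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
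A function computed by a circuit of size $s\ge1$ is also computed by
\begin{enumerate}
\item an \dm{2^{s/2}}{s+1}{2} circuit, and
\item an \dm{2^{s/3.9}}{2^{14}s}{12} circuit.
\end{enumerate}
\end{restatable}

The second item has width $12$ in place of $16$. The first is stated in~\cite{GKW21} with $s$ clauses in place of $s+1$, but the extra clause is necessary (Remark~\ref{rem:clauses}).

Call a gate \emph{deep} if it reads another gate. The second item comes from one rule:
\begin{center}
\emph{Branch on the first deep gate that has two readers or two deep ancestors.}
\end{center}
Because the gate is the first of its kind, it depends on few variables, and its deep ancestors serve no other purpose. No path has to be chosen or followed. One inequality then replaces Cases 1.1, 1.2, and 2.2.1 of~\cite[Section~4.2]{GKW21}, and one count of preimages replaces Cases 2.1 and 2.2.2.

The framework is still that of~\cite{GKW21}. From there we take branching on internal gates, the two savings in the example below, and hence the constant $3.9$. The closest precursors of our rule are also in that paper. Its toy reduction to formulas branches on the first gate with two readers, and its treatment of linear circuits separates shared gates from unshared chains. Fixing XOR gates was used earlier in~\cite{DK11}, and the normalizations in Section~\ref{sec:deleting} are of a kind standard in gate elimination~\cite{FGHK16,CGKK26}. Our contribution is the rule and the shorter analysis that it allows.

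\subsection{Motivating Example}

Let $H=x\oplus y$ and $G=H\oplus z$, and let each of these gates have two readers. Fixing $H$ deletes $H$ and its readers, which is only three gates. Fixing $G$ deletes $G$ and its readers, and it also turns $H$ into $z$ or $\neg z$, for a total of four. This is why the rule skips gates that are not deep.

If instead $G=H\wedge z$, then $G=0$ deletes three gates. But $G=1$ makes $H$ constant, so it deletes five. In both versions, a value taken on $k$ of the four pairs $(H,z)$ deletes $6-k$ gates. We will see that this is the only configuration in which the operation of a gate matters.

\section{Definitions and Preliminaries}

\subsection{Unrestricted Circuits}

A \emph{circuit} is a list of \emph{nodes}: the inputs $x_1,\dots,x_n$, followed by the \emph{gates}. Each gate applies a binary Boolean operation to two earlier nodes, its \emph{parents}, and is called a \emph{reader} of them. The circuit returns a unary function (a constant, the identity, or negation) of one node, called the \emph{output}. Its \emph{size} is the number of gates. We identify a node with the function on $\B^n$ that it computes.

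The \emph{ancestors} of a gate $G$ are the other gates from which a path leads to $G$. An ancestor is \emph{exclusive} if all its paths to the output pass through $G$. A gate is \emph{deep} if one of its parents is a gate.

Throughout, $f\colon\B^n\to\B$ is fixed. For $X\subseteq\B^n$, let $s(X)$ be the least size of a circuit that agrees with $f$ on $X$.

\subsection{Depth-3 Circuits}

An \dm{p}{q}{k} circuit is an OR of at most $p$ CNFs, each having at most $q$ clauses of at most $k$ literals. A function is \emph{$k$-local} if it depends on at most $k$ variables. Writing one clause for each zero in its truth table gives a $k$-CNF with at most $2^k$ clauses. For $k=2$ two clauses suffice, since a function with three zeros is an AND of two literals, and the constant $0$ is the empty clause.

\subsection{Deleting Gates}\label{sec:deleting}

A gate is \emph{redundant on $X$} if it agrees on $X$ with a unary function of an earlier node. In particular, a gate that is constant on $X$ is redundant, and so are its readers.

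\begin{lemma}\label{lem:delete}
Consider a circuit of size $s$ that agrees with $f$ on $X$.
\begin{enumerate}
\item[(a)] If $r$ gates are redundant on $X$, then $s(X)\le s-r$.
\item[(b)] If a gate $G$ with $d$ readers and $p$ exclusive ancestors is constant on $X$, then $s(X)\le s-1-d-p$.
\end{enumerate}
\end{lemma}

\begin{proof}
To delete a gate that equals $\varphi(B)$ on $X$, let its readers (and the output, if needed) use $B$ instead and absorb $\varphi$. The other nodes keep their values on $X$. For (a), do this to the $r$ gates from last to first. For (b), delete $G$ with $B=x_1$ and $\varphi$ constant. Discard all gates that now have no path to the output; these include the exclusive ancestors. Then apply (a) to the former readers of $G$ that remain.
\end{proof}

Among the circuits of size $s(X)$ that agree with $f$ on $X$, call \emph{optimal} one that minimizes the sum, over all gates, of the positions of their parents in the list. An optimal circuit has three properties.
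\begin{enumerate}
\item[(O1)] If there are gates, the last one is the output and all others have a reader. Otherwise a gate could be discarded.
\item[(O2)] Every gate has distinct parents and an operation that depends on both. Otherwise it would be redundant.
\item[(O3)] No gate reads both a gate $G$ and a parent of $G$. Such a gate is a function of the two parents of $G$, and reading these instead would lower the sum.
\end{enumerate}

\section{Circuit Depth Reductions}

Given a set $X$ and a function $G$, write $X_b=\{x\in X\colon G(x)=b\}$. If $F_b$ agrees with $f$ on $X_b$ for $b=0,1$, then
\begin{equation}\label{eq:branch}
f=\bigl([G=0]\wedge F_0\bigr)\vee\bigl([G=1]\wedge F_1\bigr)\qquad\text{on } X.
\end{equation}
If $F_0$ and $F_1$ are ORs of CNFs, then so is the right-hand side. The numbers of CNFs add up, and each CNF of $F_b$ gains the clauses of $[G=b]$. The next lemma supplies a good $G$.

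\begin{lemma}\label{lem:branch}
Suppose that $f$ does not agree on $X$ with any $12$-local function. Then there are a $12$-local function $G$ and a pair $(r_0,r_1)\in\{(3,5),(4,4),(5,3)\}$ such that $s(X_b)\le s(X)-r_b$ for $b=0,1$.
\end{lemma}

We first deduce the theorem, restated here, and then prove the lemma.

\maintheorem*

\begin{proof}
We bound the cost of agreeing with $f$ on an arbitrary set $X$, by induction on $t=s(X)$. The theorem is the case $X=\B^n$, where $t\le s$.
\begin{enumerate}
\item We show that $2^{t/2}$ CNFs of width $2$, with $t+1$ clauses each, suffice. For $t\le1$ we use a single CNF, since $f$ agrees on $X$ with a constant or a literal if $t=0$, and with a $2$-local function if $t=1$. For $t\ge2$, let $G$ be the first gate of an optimal circuit. It is $2$-local and has a reader, so $s(X_b)\le t-2$ by Lemma~\ref{lem:delete}. Then~\eqref{eq:branch} gives at most $2\cdot2^{(t-2)/2}=2^{t/2}$ CNFs with at most $(t-1)+2$ clauses each.

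\item We show that $2^{t/3.9}$ CNFs of width $12$, with $2^{12}(t+1)$ clauses each, suffice. This is enough because $2^{12}(s+1)\le2^{14}s$. If $f$ agrees on $X$ with a $12$-local function, we use a single CNF. Otherwise we apply~\eqref{eq:branch} to the function $G$ from Lemma~\ref{lem:branch}. Each CNF gains at most $2^{12}$ clauses, and $s(X_b)<t$, so the bound on clauses holds. The number of CNFs is at most
\[
2^{(t-r_0)/3.9}+2^{(t-r_1)/3.9}\le 2^{t/3.9},
\]
since $2\cdot2^{-4/3.9}<1$ and $2^{-3/3.9}+2^{-5/3.9}<0.587+0.412<1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Take an optimal circuit for $X$. Let $G$ be the first deep gate that has at least two readers or at least two deep ancestors.

\medskip\noindent\textbf{Locality.}
A node that is not deep is $2$-local, so a node with no deep ancestor is $4$-local. A gate with exactly one deep ancestor has one parent of each of these kinds, so it is $6$-local. The output is not $12$-local. It therefore has at least two deep ancestors, which shows that $G$ exists. All nodes before $G$ are $6$-local, so $G$ is $12$-local. In particular, $G$ is not the output.

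\medskip\noindent\textbf{Counting in the graph.}
Let $G$ have $d\ge1$ readers and $p$ exclusive ancestors. If $d+p\ge3$, then Lemma~\ref{lem:delete}(b) gives $r_0=r_1=4$. So assume that $d+p\le2$.

By the choice of $G$, each deep ancestor of $G$ has just one reader, and that reader is $G$ or another deep ancestor. Hence all deep ancestors are exclusive. As $p\le1$, the gate $G$ must have been chosen for its two readers. Thus $d=2$ and $p=0$.

Let $E_1,E_2$ be the readers of $G$, and let $D,H$ be its parents, with $D$ listed before $H$. Since $G$ is deep, $H$ is a gate. Since $p=0$, it has a reader $E_3\neq G$. By (O3), the five gates
\[
G,\quad E_1,\quad E_2,\quad H,\quad E_3
\]
are distinct.

\medskip\noindent\textbf{Counting preimages.}
Let $k_b$ be the number of pairs in $\B^2$ on which the operation of $G$ takes the value $b$. Then $k_0+k_1=4$, and $k_b\in\{1,2,3\}$ by (O2). We claim that the first $6-k_b$ of the five gates are redundant on $X_b$.

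The first three are redundant because $G$ is constant. If $k_b\le2$, then no two preimages of $b$ have the same $D$-coordinate, since otherwise the operation would depend on $D$ alone. So $D$ determines $H$ on $X_b$, and $H$ is redundant. If $k_b=1$, then $H$ is even constant on $X_b$, and $E_3$ is redundant too. Lemma~\ref{lem:delete}(a) now gives $r_b=6-k_b$.
\end{proof}

\begin{remark}\label{rem:clauses}
The bound $s+1$ in the first item is exact. The function $x_1\wedge\dots\wedge x_{s+1}$ has a circuit of size $s$. Any OR of CNFs computing it contains a CNF that accepts only the all-ones input. Every clause of this CNF has a positive literal. The input whose only zero is $x_i$ falsifies some clause, and the only positive literal of that clause is $x_i$. So there are at least $s+1$ clauses.
\end{remark}

\begin{remark}
The recursion in the second item builds a $12$-local decision tree, with one last query at the end of each branch. The tree has at most $2\cdot2^{s/3.9}$ leaves and depth at most $s/3+1$. The observation of~\cite{GG26} therefore holds with locality $12$ in place of $16$.
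\end{remark}

\section{Open Problems}

The uneven pair $(3,5)$ is the only reason that the proof gives $3.9$ and not $4$. It is also the reason that the depth bound above is only $s/3+1$. We do not know whether this loss in depth can be avoided.

\begin{openproblem}
Is there a constant $k$ such that every circuit of size $s$ can be simulated by a $k$-local decision tree of depth $s/4+O(1)$?
\end{openproblem}

\end{document}
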